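\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\ind}{\hspace*{5mm}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Refine}{\mathit{Refine}}
\newcommand{\Group}{\mathit{Group}}
\newcommand{\Swap}{\mathit{Swap}}
\newcommand{\elems}{\mathit{elems}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\sidx}{\mathit{sidx}}
\newcommand{\sfirst}{\mathit{first}}
\newcommand{\send}{\mathit{end}}
\newcommand{\sets}{\mathit{sets}}
\newcommand{\bucket}{\mathit{bucket}}
\newcommand{\key}{\mathit{key}}

\title{A Simple Proof that DFAs with Partial Transition Functions\\
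Can Be Minimized in $O(m \lg n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A \emph{PT-DFA} is a deterministic finite automaton in which transitions may
be missing. Valmari and Lehtinen proved that a PT-DFA with $n$ states, $m$
transitions and $\alpha$ letters can be minimized in $O(m \lg n)$ time and
$O(m+n+\alpha)$ memory, and that the term $\alpha$ can be dropped if the
transitions arrive grouped by label. We give a simpler, self-contained proof.
It rests on two changes to Hopcroft's algorithm. First, a set that waits to be
used for splitting is never updated. This replaces the usual loop invariant by
a direct argument of a few lines. Second, the automaton is completed with
$n+1$ dummy states instead of one sink. The dummies can never be in the smaller
half of a block, so the missing transitions are never consulted. There is no
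partition of the transitions, no initial sorting, and no preliminary removal
of states that accept nothing.
\end{abstract}

\section{Introduction}

Finding the smallest deterministic finite automaton (DFA) equivalent to a given
one is among the oldest algorithmic problems on automata. Write $n$, $m$ and
$\alpha$ for the numbers of states, transitions and letters. Hopcroft's
algorithm solves the problem in $O(\alpha n \lg n)$
time~\cite{Hop71,Gri73,Knu01}. It repeatedly splits sets of states, called
\emph{blocks}, and uses the smaller halves to cause further splits. When the
transition function is partial, $m$ may be far below $\alpha n$. For such
automata, PT-DFAs, Valmari and Lehtinen achieved $O(m \lg n)$ time and
$O(m+n+\alpha)$ memory~\cite{VL08}. B\'eal and Crochemore obtained the same
bounds with another variant of Hopcroft's algorithm~\cite{BC08}. (All bounds
are worst-case bounds on a unit-cost RAM.)

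The simplest complete treatment that we know is a later paper by
Valmari~\cite{Val12}. It shortens the program and the proof of~\cite{VL08}
considerably, but two sources of difficulty remain. One is inherited from
Hopcroft: a set that waits to be used may itself be split meanwhile, and a
loop invariant is used to show that no obligation gets lost. This difficulty is
present even for total transition functions; see~\cite[Section~5]{BBCF10}. The
other comes from partiality. States that accept nothing are removed first, the
transitions are sorted by label, and a partition of the transitions is refined
alongside the partition of the states.

We remove the first difficulty by leaving waiting sets alone. When two states
are separated, a set containing exactly one of them starts to wait, and later
\emph{that same set} separates their predecessors. We remove the second by
completing the automaton with so many dummy states that they form a majority.
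The rule ``take the smaller half'' then avoids the added transitions by itself.

Most of the tools are borrowed. The halving argument is Hopcroft's. Reasoning
about a pair of states and their successors follows the invariant
of~\cite{VL08}, and our array layout is taken from that paper, without its
marks. Former blocks have been retained before. Paige and Tarjan keep unions
of current blocks~\cite{PT87}. Sanada et al.\ analyse running time on the tree
of all former blocks, with arbitrary weights~\cite{SKKMH23}. Closest to our
waiting sets is the work of Smetsers, Moerman and Jansen, who compute shortest
separating words by splitting with respect to the nodes of such a tree, stored
as slices of one array~\cite{SMJ16}. Grouping items by key without ordering the
keys is known as multiset discrimination or weak sorting~\cite{CP95}; Lombardy
and Sakarovitch use it in minimization, treating all transitions into a block
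together~\cite{LS22}. The use of an uninitialized array indexed by letters
comes from~\cite{VL08}, which builds on~\cite[Exercise~2.12]{AHU74}. What we
add is the majority of dummies, for which we know no earlier source, and the
short proof that results from the combination. No result of these papers is
assumed below.

Section~\ref{s:abs} gives a seven-line abstract algorithm, proves it correct,
and bounds how often a state is used. Section~\ref{s:part} shows how to store
the blocks and the waiting sets in one array. Section~\ref{s:split} completes
the implementation and proves the main theorem. Section~\ref{s:sort} removes
the term $\alpha$ for suitably ordered input, and Section~\ref{s:concl}
compares the proof with earlier ones.

\section{Abstract Algorithm}\label{s:abs}

A \emph{PT-DFA} $\cD=(Q,\Sigma,\delta,\hat q,F)$ consists of finite sets $Q$ of
states and $\Sigma$ of letters, an initial state $\hat q\in Q$, a set
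$F\subseteq Q$ of final states, and a set
$\delta\subseteq Q\times\Sigma\times Q$ of transitions with at most one triple
$(q,a,q')$ for each $q$ and $a$. We call $q$, $a$ and $q'$ the \emph{tail},
\emph{label} and \emph{head} of the transition. The language $\cL(q)$ is the
set of words that label paths from $q$ to final states, and $\cD$
\emph{accepts} $\cL(\hat q)$. For a word $u$ and a language $K$, let
$u^{-1}K=\{w \mid uw\in K\}$. Until Theorem~\ref{t:main} we assume that all
$n$ states are reachable from $\hat q$.

Let $V$ consist of $Q$ and $n+1$ new non-final states, the \emph{dummies}, one
of which is named $\bot$. For $x\in V$ and $a\in\Sigma$, define $x\cdot a=y$ if
$(x,a,y)\in\delta$, and $x\cdot a=\bot$ if there is no such $y$. This total
function, extended to words as usual, is never stored. Dummies have the empty
language, and for all $x\in V$,
\begin{equation}\label{e:res}
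  \cL(x)=\{w \mid x\cdot w\in F\},\qquad \cL(x\cdot u)=u^{-1}\cL(x).
\end{equation}
For $S\subseteq V$ let $\pre_a(S)=\{x\in V \mid x\cdot a\in S\}$.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
  & \underline{$\Refine(Y)$}\\
1 & \kw{for} $C\in\cB$ such that $\emptyset\neq C\cap Y\neq C$ \kw{do}\\
2 & \ind replace $C$ in $\cB$ by its two halves $C\cap Y$ and $C-Y$\\
3 & \ind add the smaller half to $\cU$ (either one, in case of a tie)\\[2mm]
  & \underline{$\mathit{Main}$}\\
4 & $\cB:=\{V\}$;\ \ $\cU:=\emptyset$;\ \ $\Refine(F)$\\
5 & \kw{while} $\cU\neq\emptyset$ \kw{do}\\
6 & \ind remove any set $S$ from $\cU$\\
7 & \ind \kw{for} $a\in\Sigma$ such that $\pre_a(S)\neq\emptyset$ \kw{do}
    $\Refine(\pre_a(S))$
\end{tabular}
\caption{The abstract algorithm}\label{f:abs}
\end{figure}

The algorithm in Figure~\ref{f:abs} refines a partition $\cB$ of $V$ into
blocks. After $\Refine(Y)$, every block is contained in $Y$ or disjoint from
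it. The sets added to $\cU$ on line~3 are called \emph{splitters}. A splitter
is a fixed set of states: it is a block when it is created, and it stays in
$\cU$ unchanged even if that block is split. There are at most $|V|-1=2n$
splits and each creates one splitter, so the algorithm terminates.

The next two lemmas say that it splits neither too much nor too little.

\begin{lemma}\label{l:sound}
States of $V$ with the same language are always in the same block.
\end{lemma}
\begin{proof}
Call a subset of $V$ \emph{saturated} if membership of $x$ in it depends only
on $\cL(x)$. The sets $V$ and $F$ are saturated. Saturation is preserved by
intersection, by difference and, in view of~\eqref{e:res}, by $\pre_a$. Every
block is built from $V$ and $F$ with these operations.
\end{proof}

\begin{lemma}\label{l:complete}
States of $V$ that end in the same block have the same language.
\end{lemma}
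\begin{proof}
Suppose that $x\cdot a$ and $y\cdot a$ end in different blocks. The split that
separated them created a splitter $S$ containing exactly one of them. So
$\pre_a(S)$ contains exactly one of $x$ and $y$. Since $\Refine(\pre_a(S))$ is
called when $S$ leaves $\cU$, also $x$ and $y$ end in different blocks.

Hence, if $x$ and $y$ end in the same block, so do $x\cdot w$ and $y\cdot w$
for every word $w$. Because of $\Refine(F)$, both or neither of these are
final.
\end{proof}

The result $\cD'$ is the usual quotient. Let $[x]$ be the block of $x$ at the
end. By the lemmas, $[\bot]$ consists of the states with the empty language.
If $\hat q\in[\bot]$, then $\cD'$ has one non-final state and no transitions.
Otherwise its states are the blocks other than $[\bot]$, and $[\hat q]$ is
initial. Choose a representative $q$ in each of these blocks. Make $[q]$ final
if $q\in F$, and give it the transition $([q],a,[q'])$ for each
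$(q,a,q')\in\delta$ with $q'\notin[\bot]$. Minimality follows by the classical
Myhill--Nerode argument, which we include for completeness.

\begin{lemma}\label{l:min}
$\cD'$ accepts $L=\cL(\hat q)$. No PT-DFA $\cE$ that accepts $L$ has fewer
states or fewer transitions than $\cD'$. If $\cE$ has equally many states, then
it is isomorphic to $\cD'$, apart from unused letters and, when $L=\emptyset$,
self-loops.
\end{lemma}
\begin{proof}
This is clear if $L=\emptyset$. Otherwise, by Lemmas~\ref{l:sound}
and~\ref{l:complete}, we may name each block by the language of its states. By
reachability and~\eqref{e:res}, the states of $\cD'$ are then the nonempty
languages $u^{-1}L$, and $L$ is initial. A state $K$ is final exactly when
$\varepsilon\in K$. It has an $a$-transition exactly when
$a^{-1}K\neq\emptyset$, and the head is $a^{-1}K$. So $\cD'$ accepts $u$
exactly when $\varepsilon\in u^{-1}L$, that is, when $u\in L$.

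For each state $K$ choose $u$ with $K=u^{-1}L$. As $K\neq\emptyset$, $\cE$ can
read $u$, and it reaches a state $f(K)$ with language $K$. The map $f$ is
injective, and $f(K)$ has an $a$-transition whenever $K$ has. This gives both
inequalities. If $f$ is onto, the states of $\cE$ have distinct nonempty
languages. When they are named by these, $\cE$ fits the description of $\cD'$
above.
\end{proof}

The number of dummies has played no role so far. It is chosen for the sake of
the next lemma, on which the running time rests.

\begin{lemma}\label{l:half}
No splitter contains a dummy, and each $q\in Q$ is in at most $\lg n+1$
splitters.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:sound}, a half that contains one dummy contains all $n+1$ of
them. The other half has at most $n$ states, so line~3 chooses the other half.

Thus the first splitter that contains $q$ has at most $n$ states. Each later
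one is the smaller half of a subset of the previous one, so its size is at most
half the previous size.
\end{proof}

\section{Refinable Partitions}\label{s:part}

We now implement $\Refine$. The states of $V$ are numbered $1,\dots,2n+1$, the
letters $1,\dots,\alpha$, and the blocks $1,\dots,\sets$. The data are as
follows.

\begin{description}
\item[$\elems$, $\loc$] The array $\elems$ is a permutation of $V$, and $\loc$
is its inverse. The operation $\Swap(\ell,\ell')$ exchanges the entries of
$\elems$ at positions $\ell$ and $\ell'$ and corrects $\loc$. The \emph{range}
$[i,j)$ denotes the set $\{\elems[\ell]\mid i\le\ell<j\}$.
\item[$\sfirst$, $\send$, $\sidx$] Block number $b$ occupies the range
$[\sfirst[b],\send[b])$, and state $x$ is in block number $\sidx[x]$.
\item[$\cU$] This is a stack of ranges, each stored as two integers.
\item[$\bucket$] This is a scratch array of $\max(\alpha,2n+1)$ pointers to
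linked lists. Its initial contents are arbitrary.
\end{description}
Setting up the single block $V$ and the empty stack takes $O(n)$ time.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
  & \underline{$\Group(Z,\key)$}\\
1 & $G:=$ empty list;\ \ \kw{for} $z\in Z$ \kw{do}
    $\bucket[\key[z]]:=\kw{nil}$\\
2 & \kw{for} $z\in Z$ \kw{do}\\
3 & \ind \kw{if} $\bucket[\key[z]]=\kw{nil}$ \kw{then} add $\key[z]$ to $G$\\
4 & \ind add $z$ to the list $\bucket[\key[z]]$\\
5 & \kw{return} the list of the pairs $(c,\bucket[c])$ for $c\in G$\\[2mm]
  & \underline{$\Refine(Y)$}\\
6 & \kw{for} $(b,X)\in\Group(Y,\sidx)$ \kw{do}\\
7 & \ind $i:=\sfirst[b]$;\ \ $j:=i+|X|$;\ \ $k:=\send[b]$\\
8 & \ind \kw{if} $j<k$ \kw{then}\\
9 & \ind\ind $\sets:=\sets+1$;\ \ $\sfirst[\sets]:=i$;\ \ $\send[\sets]:=j$\\
10 & \ind\ind \kw{for} $x\in X$ \kw{do}\\
11 & \ind\ind\ind $\Swap(\loc[x],\sfirst[b])$;\ \
     $\sfirst[b]:=\sfirst[b]+1$;\ \ $\sidx[x]:=\sets$\\
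12 & \ind\ind \kw{if} $j-i\le k-j$ \kw{then} push $[i,j)$ on $\cU$
     \kw{else} push $[j,k)$ on $\cU$
\end{tabular}
\caption{Grouping and refining}\label{f:refine}
\end{figure}

The procedure $\Group$ in Figure~\ref{f:refine} divides a list $Z$ into
nonempty sublists, one for each key that occurs, in $O(1+|Z|)$ time. It reads
only cells of $\bucket$ that it has cleared on line~1. Its result is computed
in full before the caller uses it, and line~5 copies the pointers, so later
calls do not disturb it.

\begin{lemma}\label{l:refine}
Given $Y$ as a list without repetitions, $\Refine(Y)$ of Figure~\ref{f:refine}
carries out $\Refine(Y)$ of Figure~\ref{f:abs} in $O(1+|Y|)$ time. A range on
the stack always denotes the set that it denoted when it was pushed.
\end{lemma}
\begin{proof}
Line~6 yields $X=C\cap Y$ for each block $C$ that meets $Y$, and line~8 tests
whether $X\neq C$. Line~11 moves $x$ to the front of what remains of $C$ and
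hands that position to the new block. Afterwards $X$ occupies $[i,j)$ and $C-Y$
occupies $[j,k)$, and line~12 pushes the smaller of them. The work for $C$ is
$O(|X|)$.

A range is pushed when it is the range of a block. Block ranges are only ever
subdivided, so it remains a union of block ranges. Every swap takes place
within one block range, so no state enters or leaves it.
\end{proof}

\section{Block-splitting Stage}\label{s:split}

Figure~\ref{f:main} shows the main loop. It uses, for each $q\in Q$, a list of
the transitions of $\delta$ with head $q$.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
1 & set up the block $V$ and the empty stack $\cU$;\ \ $\Refine(F)$\\
2 & \kw{while} $\cU$ is not empty \kw{do}\\
3 & \ind pop a range $S$ from $\cU$\\
4 & \ind $T:=$ a list of the transitions of $\delta$ with head in $S$\\
5 & \ind \kw{for} $(a,T_a)\in\Group(T,\mathit{label})$ \kw{do}
    $\Refine(\text{the list of the tails of }T_a)$
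\end{tabular}
\caption{Implementation of the main loop}\label{f:main}
\end{figure}

\begin{theorem}\label{t:stage}
Figure~\ref{f:main} implements the abstract algorithm in
$O((n+m)(\lg n+1))$ time and $O(m+n+\alpha)$ memory.
\end{theorem}
\begin{proof}
Assume that the computation so far is an execution of the abstract algorithm.
By Lemma~\ref{l:refine}, line~3 obtains a splitter $S$, and by
Lemma~\ref{l:half}, $\bot\notin S$. So $\pre_a(S)$ is the set of tails of the
$a$-transitions in $T$. These tails are distinct, because $\cD$ is
deterministic. Thus line~5 makes exactly the calls on line~7 of
Figure~\ref{f:abs}.

The iteration for $S$ takes $O(|S|+|T|)$ time. By Lemma~\ref{l:half}, each
state is in $S$, and hence each transition is in $T$, in at most $\lg n+1$
iterations. Line~1 and building the lists of incoming transitions take
$O(n+m)$ time. The stack holds at most $2n$ ranges, and temporary lists are
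released after use, so everything but $\bucket$ fits in $O(m+n)$ memory.
\end{proof}

We can now prove the main theorem of~\cite{VL08}. The input consists of
$\hat q$, a list of the transitions in any order, and a Boolean array for $F$.
As usual, $O(m\lg n)$ presupposes $m\ge1$ and $n\ge2$; otherwise the time is
$O(1+m)$. If the array for $F$ must first be read or built, that adds $O(n)$,
a term that the preprocessing in~\cite{VL08} also has.

\begin{theorem}\label{t:main}
Any PT-DFA with $n$ states, $m$ transitions and $\alpha$ letters can be
minimized, in the sense of Lemma~\ref{l:min}, deterministically in $O(m\lg n)$
time and $O(m+n+\alpha)$ memory. The working memory need not be initialized.
\end{theorem}
\begin{proof}
Find the states reachable from $\hat q$ by a graph search, number them
$1,\dots,r$, and keep only them and their transitions. This preserves the
language. It takes $O(m)$ time, since adjacency lists and flags need only be
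cleared for $\hat q$ and the ends of transitions. We have $r\le\min(n,m+1)$, so
by Theorem~\ref{t:stage} the blocks are computed in
$O((r+m)(\lg r+1))=O(m\lg n)$ time and $O(m+n+\alpha)$ memory. With
$\elems[\sfirst[b]]$ as the representative of block $b$, one pass over the
blocks and one over the transitions produce $\cD'$. Lemma~\ref{l:min} completes
the proof.
\end{proof}

\section{Sorting Transitions}\label{s:sort}

The time bound does not require sorted transitions. Their order matters only
for memory, where $\alpha$ enters through the array $\bucket$.

\begin{corollary}
If transitions with equal labels are consecutive in the input, then
$O(m\lg n)$ time and $O(m+n)$ memory suffice.
\end{corollary}
\begin{proof}
In one pass, rename the labels $1,2,\dots$, advancing the number whenever the
label changes and recording the old names in a table. There are now at most $m$
letters. Apply Theorem~\ref{t:main} and restore the names in the result.
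\end{proof}

If all states are reachable, then $n\le m+1$ and the memory is $O(m)$. This is
the bound given in~\cite{VL08} for the block-splitting stage.

\section{Comparison and Conclusions}\label{s:concl}

We have obtained the bounds of~\cite{VL08} in the same machine model.
Table~\ref{tb} lists the parts of the earlier algorithms and proofs that have
disappeared. We have made no measurements, and claim nothing about constant
factors.

\begin{table}[ht]
\centering
\caption{What has to be implemented and justified}\label{tb}\smallskip
\begin{tabular}{lccc}
 & \cite{VL08} & \cite{Val12} & here\\
\hline
waiting sets change while they wait            & yes & yes & no\\
loop invariant about the waiting sets          & yes & yes & no\\
refinable partition of the transitions         & yes & yes & no\\
states that accept nothing are removed first   & yes & yes & no\\
all transitions are first arranged by label    & yes & yes & no
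\end{tabular}
\end{table}

The first two rows are due to fixed splitters. Once a splitter cannot change,
Lemma~\ref{l:complete} needs to look at only two moments, its creation and its
use. Fixed splitters also cost no extra bookkeeping, because a range of the
array keeps its contents when it is subdivided.

The dummies account for two precautions taken in~\cite{VL08}. There, both $F$
and $Q-F$ supply initial splitters, and states with the empty language must be
deleted in advance, as they would otherwise be told apart from a missing
transition. Here such states simply stay in the block of $\bot$. Every other
state leaves that block at some point, and it leaves inside a splitter. So the
backward search from the final states and the creation of the initial
splitters both happen as ordinary steps of the main loop.

Apart from the textbook quotient construction and the handling of arrays, the
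proof thus consists of Lemmas~\ref{l:sound}, \ref{l:complete}
and~\ref{l:half}.

\begin{thebibliography}{99}

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{BC08}
M.-P. B\'eal and M.~Crochemore.
Minimizing incomplete automata.
In \emph{Finite-State Methods and Natural Language Processing (FSMNLP 2008)},
9--16.

\bibitem{BBCF10}
J.~Berstel, L.~Boasson, O.~Carton and I.~Fagnot.
Minimization of automata.
arXiv:1010.5318, 2010.

\bibitem{CP95}
J.~Cai and R.~Paige.
Using multiset discrimination to solve language processing problems without
hashing.
\emph{Theoretical Computer Science} 145 (1995), 189--228.

\bibitem{Gri73}
D.~Gries.
Describing an algorithm by Hopcroft.
\emph{Acta Informatica} 2 (1973), 97--109.

\bibitem{Hop71}
J.~E. Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
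In \emph{Theory of Machines and Computations}, Academic Press, 1971, 189--196.

\bibitem{Knu01}
T.~Knuutila.
Re-describing an algorithm by Hopcroft.
\emph{Theoretical Computer Science} 250 (2001), 333--363.

\bibitem{LS22}
S.~Lombardy and J.~Sakarovitch.
Morphisms and minimisation of weighted automata.
\emph{Fundamenta Informaticae} 186 (2022), 195--218.

\bibitem{PT87}
R.~Paige and R.~E. Tarjan.
Three partition refinement algorithms.
\emph{SIAM Journal on Computing} 16 (1987), 973--989.

\bibitem{SKKMH23}
T.~Sanada, R.~Kojima, Y.~Komorida, K.~Muroya and I.~Hasuo.
Explicit Hopcroft's trick in categorical partition refinement.
arXiv:2307.15261, 2023.

\bibitem{SMJ16}
R.~Smetsers, J.~Moerman and D.~N. Jansen.
Minimal separating sequences for all pairs of states.
In \emph{Language and Automata Theory and Applications (LATA 2016)},
LNCS 9618, 181--193.

\bibitem{Val12}
A.~Valmari.
Fast brief practical DFA minimization.
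\emph{Information Processing Letters} 112 (2012), 213--217.

\bibitem{VL08}
A.~Valmari and P.~Lehtinen.
Efficient minimization of DFAs with partial transition functions.
In \emph{STACS 2008}, 645--656. arXiv:0802.2826.

\end{thebibliography}

\end{document}
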